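\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\wh}{\widehat}

\title[A short proof of the invariance of $R$-groups]{A short proof of the
invariance of $R$-groups between $p$-adic inner forms of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming Arthur's classification of tempered representations, Choiy and Goldberg
proved that the Knapp--Stein, Arthur and endoscopic $R$-groups coincide for a
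quasi-split symplectic or special orthogonal $p$-adic group and for all its
inner forms. We give a simpler proof under the same hypotheses. Computing the
norm of the stable character of a packet in two ways shows that the order of the
endoscopic $R$-group is a weighted mean of the orders of the Knapp--Stein
$R$-groups. In relative rank one all these orders are $1$ or $2$, so they agree.
\end{abstract}

\maketitle

\section{Introduction}

The Knapp--Stein $R$-group controls the reducibility of a representation induced
from the discrete series. Extending work of Shelstad \cite{She82} and Keys
\cite{Key87}, Arthur conjectured that this group can be read off from the
Langlands parameter \cite{Art89}. For quasi-split classical groups, cases of the
conjecture were proved by Ban and Zhang \cite{BZ05} and, using Jordan blocks, by
Ban and Goldberg \cite{BG12}. Arthur obtained it for these groups together with
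the local intertwining relation \cite[Chapter 6]{Art13}. Chao and Li \cite{CL14}
treated the inner forms of $SL_n$, and Choiy and Goldberg \cite{CG13} the inner
forms of symplectic and special orthogonal groups; for pure inner forms see also
\cite{MR18}. This paper gives a simpler proof of the main theorem of
\cite{CG13}.

Let $F$ be a $p$-adic field and let $G$ be $SO_{2n+1}$, $Sp_{2n}$, $SO_{2n}$ or
the quasi-split non-split group $SO_{2n}^*$. Let $G'$ be an inner form of $G$,
let $M\subset G$ and $M'\subset G'$ be corresponding Levi subgroups, and let
$\phi$ be an elliptic tempered parameter for $M$. The theorem
\cite[Theorem 3.6]{CG13}, which is Theorem \ref{main} below, asserts that
\[
R_\sigma\simeq R_{\phi,\sigma}\simeq R_\phi\simeq R_{\phi,\sigma'}\simeq R_{\sigma'}
\]
for all members $\sigma\in\Pi_\phi(M)$ and $\sigma'\in\Pi_\phi(M')$ of the two
packets. As in \cite{CG13}, the classification of tempered representations
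stated in \cite{Art13} is a standing hypothesis, and we do not simplify its
proof. We use two of its assertions: the parametrization of a packet by
representations of a component group, and the compatibility of its stable
character with induction (Hypotheses \ref{hyp}).

The proof rests on one identity. Let $d_\sigma$ be the multiplicity of $\sigma$
in the stable character of $\Pi_\phi(M)$. Then
\begin{equation}\label{intro}
|R_\phi|=\sum_{\sigma\in\Pi_\phi(M)}d_\sigma^2\,|R_\sigma|\Big/
\sum_{\sigma\in\Pi_\phi(M)}d_\sigma^2 .
\end{equation}
It follows by taking sums of squares of multiplicities in the stable characters
of $\Pi_\phi(G)$ and $\Pi_\phi(M)$, and it holds equally for $G'$. If $M$ is
maximal, all the orders in \eqref{intro} are $1$ or $2$. A mean can equal an
extreme value only if every term does, so $|R_\sigma|=|R_\phi|$ for every
$\sigma$. This determines the reflections that are divided out in forming the
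$R$-groups for an arbitrary $M$. The same identity decides which discrete series
of an even special orthogonal group are fixed by the full orthogonal group.

We owe to \cite[Lemmas 3.11 and 3.12]{CG13} the plan of comparing the two
stabilizers and their reflection subgroups, and the idea of comparing sizes of
packets when $M$ is maximal. Those are the closest earlier arguments. Our change
is to count with the weights $d_\sigma^2$, which are familiar from the formal
degree conjecture \cite{HII08}. The weighted size of a packet is the same for
every inner form to which the parameter is relevant, even when the group
parametrizing the packet is non-abelian. The argument of \cite{CG13} also quotes
two further results of Arthur for quasi-split groups: the inclusion
$W_\phi^\circ\subset W'_\sigma$, which is half of the comparison of reflection
subgroups, and the twisted classification \cite[Theorem 2.2.4]{Art13}. Neither
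is needed here. We use no intertwining relation, $L$-function, formula for a
Plancherel measure or list of Satake diagrams, and we do not treat the
quasi-split group first.

Section \ref{pre} describes the groups and recalls the three $R$-groups. Section
\ref{transfer} states the hypotheses, describes the Weyl group actions and
proves the theorem.

\section{Preliminaries}\label{pre}

\subsection{Basic notation}
Throughout, $F$ is a finite extension of $\QQ_p$, with Weil group $W_F$ and
absolute Galois group $\Gamma$. The same letter denotes an $F$-group and its
group of $F$-points. For a Levi subgroup $M$ of $G$, let $A_M$ be the maximal
split central torus of $M$ and put $W_M=N_G(A_M)/M$. If $M\subset L$ are Levi
subgroups, $i_{L,M}$ is normalized induction. Discrete series are irreducible
and unitary, and a tilde marks the contragredient.

A parameter $\phi:W_F\times SL_2(\CC)\to{}^LM$ is \emph{tempered} if it is
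bounded on $W_F$. It is \emph{elliptic} if its centralizer in $\wh M$ is finite
modulo $Z(\wh M)^\Gamma$.

\subsection{Structure of the inner forms and their Levi subgroups}\label{structure}
Let $D$ be either $F$ or the quaternion division algebra over $F$, with its
standard involution. Let $V$ be a non-degenerate hermitian or skew-hermitian
space over $D$, let $G^+$ be its isometry group, and let $G$ be the identity
component. The groups of the introduction and all their inner forms arise in
this way \cite[\S2.3]{PR94}. We leave out the split torus $SO_2$, for which
there is nothing to prove. Call $V$ \emph{even quadratic} if $D=F$, the form is
symmetric and $\dim V$ is even. In all other cases $G^+=G$ or
$G^+=G\times\{\pm1\}$ on $F$-points; for quaternionic skew-hermitian spaces see
\cite[\S2.6]{Kne69}.

A Levi subgroup $M$ is given by an orthogonal decomposition
\[
V=(X_1\oplus X_1^*)\oplus\dots\oplus(X_k\oplus X_k^*)\oplus V_- .
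\]
Here $X_i$ and $X_i^*$ are totally isotropic, in duality and of dimension $m_i$,
and $V_-$ is the subspace fixed by $A_M\simeq GL_1^k$. In particular $V_-$ is
not a split quadratic plane. With $G_-$ and $G_-^+$ attached to $V_-$, we have
\[
M=\prod_i GL_{m_i}(D)\times G_-,\qquad\text{and we put}\quad
M^+=\prod_i GL_{m_i}(D)\times G_-^+ .
\]
If $M\subset L$, then $M^+\subset L^+$. The group $M^+$ acts trivially on
$\Irr(M)$ unless $V_-$ is non-zero and even quadratic.

Let $\wh V$ be the standard representation of $\wh G$. We take ${}^LG=O(\wh V)$
for the inner forms of $SO_{2n}^*$, and ${}^LG=\wh G$ otherwise. The space
$\wh V$ has a matching decomposition, with isotropic blocks of dimension
$n_i=m_i\sqrt{\dim_FD}$ and remainder $\wh V_-$. Thus
$\wh M=\prod_i GL_{n_i}(\CC)\times\wh G_-$ is the centralizer in $\wh G$ of the
torus
\[
T=(Z(\wh M)^\Gamma)^\circ\simeq(\CC^\times)^k .
\]
A parameter for $M$ is a tuple $\phi=(\rho_1,\dots,\rho_k;\phi_-)$, and it acts
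on $\wh V$ by $\bigoplus_i(\rho_i\oplus\widetilde\rho_i)\oplus\phi_-$. The
groups $W_M$ and $N_{\wh G}(T)/\wh M$ act on $A_M$ and $T$ as the same group of
signed permutations (see \S\ref{weyl}), and we identify them.

\subsection{$R$-groups}\label{rgroups}
Let $\sigma$ be a discrete series of $M$, with stabilizer $W(\sigma)$ in $W_M$.
For a reduced root $\alpha$ of $A_M$, let $M_\alpha$ be the centralizer of
$(\ker\alpha)^\circ$. Let $\mu_\alpha(\sigma)$ be the Plancherel measure of
$\sigma$ relative to $M_\alpha$. If $\mu_\alpha(\sigma)=0$, then by
Harish-Chandra $W(\sigma)$ contains a reflection $s_\alpha$ represented in
$M_\alpha$. These reflections generate a group $W'_\sigma$. The
\emph{Knapp--Stein $R$-group} $R_\sigma$ is the subgroup of $W(\sigma)$ that
keeps positive every positive root with $\mu_\alpha(\sigma)=0$. The following
facts hold for any connected reductive $F$-group; see \cite{Sil78} and
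\cite[\S2]{Art93} for (i), and \cite[Proposition III.4.1]{Wal03} for (ii).

\begin{thm}[Harish-Chandra, Silberger]\label{KS}
Let $\sigma$ and $\sigma_1$ be discrete series of Levi subgroups $M$ and $M_1$.
\begin{enumerate}[\rm(i)]
\item $W(\sigma)=R_\sigma\ltimes W'_\sigma$, and
$\dim\End_G(i_{G,M}(\sigma))=|R_\sigma|$.
\item If $i_{G,M}(\sigma)$ and $i_{G,M_1}(\sigma_1)$ share a constituent, then
$(M,\sigma)$ and $(M_1,\sigma_1)$ are conjugate under $G$.
\end{enumerate}
\end{thm}

For a tempered parameter $\phi$ of $G$, let $C_\phi$ be its centralizer in
$\wh G$, a reductive group. Put
\[
S_\phi=C_\phi/C_\phi^\circ Z,\qquad Z=Z(\wh G)^\Gamma\subset\{\pm1\}.
\]
A superscript $L$ indicates that an object is formed in a Levi subgroup $L$
instead of $G$. For instance $C_\phi^L=C_\phi\cap\wh L$ and
$S_\phi^L=C_\phi^L/(C_\phi^L)^\circ Z$. Centralizers in $GL_n(\CC)$ are
connected, so $S^L_\phi$ is the group $S_{\phi_-}$ of the classical factor of
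$L$.

Suppose that $\phi$ is elliptic for $M$. Then $Z_{C_\phi}(T)=C_\phi^M$ has
identity component $T$, so $T$ is a maximal torus of $C_\phi^\circ$. The
\emph{endoscopic $R$-group} is
\[
R_\phi=W_\phi/W_\phi^\circ,\qquad\text{where}\quad
W_\phi=N_{C_\phi}(T)/C_\phi^M,\quad W_\phi^\circ=N_{C_\phi^\circ}(T)/T .
\]
Inside $W_M$, the group $W_\phi$ is the stabilizer of the $\wh M$-conjugacy class
of $\phi$. Indeed, an element of $N_{\wh G}(T)$ preserves this class exactly when
its coset modulo $\wh M$ meets $C_\phi$. The \emph{Arthur $R$-group} is
\[
R_{\phi,\sigma}=(W_\phi\cap W(\sigma))/(W_\phi^\circ\cap W(\sigma)).
\]
The next lemma is standard \cite[\S7]{Art89}.

\begin{lm}\label{order}
If $\phi$ is elliptic for $M$ and $M\subset L$, then
$|S_\phi^L|=|R_\phi^L|\,|S_\phi^M|$.
\end{lm}

\begin{proof}
Write $C=C_\phi^L$, $B=C_\phi^M$ and $N=N_C(T)$. The maximal tori of $C^\circ$
are conjugate, so $C=C^\circ N$. Hence
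$C/C^\circ B\simeq N/(N\cap C^\circ)B=R_\phi^L$. Since $B\cap C^\circ=T$ and
$Z\subset B$, we also have $C^\circ B/C^\circ Z\simeq B/TZ=S_\phi^M$.
\end{proof}

\section{Transfer of $R$-groups}\label{transfer}

\subsection{Tempered packets}\label{packets}
Arthur's packets consist of $G^+$-orbits of representations. For a Levi subgroup
$L$, let $K(L)$ be the free abelian group on the $L^+$-orbits in $\Irr(L)$, with
the inner product that makes the orbits orthonormal. A representation $X$ of
finite length has a class $[X]\in K(L)$, the sum of the orbits of its composition
factors. Since $M^+$ centralizes $A_M$, induction defines a map
$i_{L,M}:K(M)\to K(L)$. We write $\pi\in\Pi$ when the orbit of $\pi$ lies in a
set of orbits $\Pi$. Sums over $\Pi$ take one representative of each orbit.

The local Langlands and Jacquet--Langlands correspondences
\cite{HT01,Hen00,DKV84} attach to each relevant tempered parameter of $GL_m(D)$
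one irreducible tempered representation. This assignment is injective and
commutes with contragredients. It sends irreducible parameters to discrete
series, and direct sums to induced representations, which are irreducible.

For a tempered parameter $\phi$ of $G$, let $S_{\phi,\scn}$ be the component
group of the preimage of $C_\phi/Z$ in the simply connected cover $\wh G_{\scn}$
of the derived group of $\wh G$. It is a central extension of $S_\phi$ by the
image of $Z(\wh G_{\scn})$. Let $\zeta$ be the character of $Z(\wh G_{\scn})$
attached to the inner twist $G$ in \cite[Chapter 9]{Art13}. Let
$\Irr(S_{\phi,\scn},\zeta)$ be the set of irreducible representations on which
$Z(\wh G_{\scn})$ acts by $\zeta$.

\begin{hyp}\label{hyp}
For each group $G$ of \S\ref{structure} and each tempered parameter $\phi$
relevant to $G$, the following hold.
\begin{enumerate}[\rm(a)]
\item There is a non-empty set $\Pi_\phi(G)$ of $G^+$-orbits of irreducible
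tempered representations, with a bijection $\pi\mapsto\xi_\pi$ onto
$\Irr(S_{\phi,\scn},\zeta)$. If $\phi$ is elliptic, these representations are
discrete series. We put
\[
d_\pi=\dim\xi_\pi,\qquad \Theta_\phi^G=\sum_{\pi\in\Pi_\phi(G)}d_\pi[\pi].
\]
\item Suppose $\phi$ comes from a parameter $(\rho_1,\dots,\rho_k;\phi_-)$ of a
Levi subgroup $M$, and let $\delta_i$ correspond to $\rho_i$. Then
\[
\Theta_\phi^G=i_{G,M}(\Theta_\phi^M),\qquad\text{where}\quad
\Theta_\phi^M=\delta_1\otimes\dots\otimes\delta_k\otimes\Theta_{\phi_-}^{G_-}.
\]
\end{enumerate}
\end{hyp}

Accordingly $\Pi_\phi(M)$ consists of the
$\sigma=\delta_1\otimes\dots\otimes\delta_k\otimes\tau$ with
$\tau\in\Pi_{\phi_-}(G_-)$, and $d_\sigma=d_\tau$. Working factor by factor, we
see that (b) remains true when $G$ is replaced by any Levi subgroup $L\supset M$.

\begin{rem}
Both assertions belong to the classification assumed in
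\cite[Hypotheses 3.2]{CG13}, namely \cite[Theorems 1.5.1, 2.2.1 and 9.4.1]{Art13}.
Part (a) is the parametrization. Part (b) comes from the character identity at
the trivial element of the component group. That identity says that, on
$G^+$-invariant test functions, $\Theta_\phi^G$ is the Kottwitz sign times the
transfer of the stable linear form attached to $\phi$ on the quasi-split group.
This linear form is induced from any Levi subgroup through which $\phi$ factors
\cite[\S2.2]{Art13}. Transfer commutes with induction, and $G$ and $M$ have the
same Kottwitz sign, which gives (b).

For the results on which the quasi-split classification rests, see
\cite{MW16,AGIKMS} and the recent preprint \cite{HD26}.
\end{rem}

We draw two consequences from (a). First, $S_{\phi,\scn}$ has a representation
of dimension $|S_\phi|$ induced from $\zeta$. It contains each $\xi_\pi$ exactly
$d_\pi$ times and nothing else. Applying this to the classical factor of a Levi
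subgroup $L$, we get
\begin{equation}\label{norm}
\|\Theta_\phi^L\|^2=\sum_{\pi\in\Pi_\phi(L)}d_\pi^2=|S_\phi^L| .
\end{equation}
Second,
\begin{equation}\label{one}
d_\pi=1\ \text{ for all }\pi\in\Pi_\phi(L),\ \text{ if $V$ is even quadratic.}
\end{equation}
Indeed, $SO(V)$ is a pure inner form of its quasi-split form, so $\zeta$ is
trivial on the kernel of $\wh G_{\scn}\to\wh G$. Hence $\xi_\pi$ factors through
$C_\phi/C_\phi^\circ$. This group is abelian, because $C_\phi$ has index at most
two in a product of orthogonal, symplectic and general linear groups. The same
applies to the classical factor of $L$.

\subsection{Weyl group actions}\label{weyl}
Let $w$ be a signed permutation of the $k$ blocks that preserves their sizes
$n_i$. It is realized by an isometry of $V$ that is the identity on $V_-$, and by
an isometry of $\wh V$ that is the identity on $\wh V_-$. On a quadratic space
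such an isometry has determinant
\[
\varepsilon(w)=\prod_{i\text{ changing sign}}(-1)^{n_i}.
\]
If $D\ne F$, every $n_i$ is even and $\varepsilon(w)=1$. On a quadratic space of
odd dimension, the determinant can be corrected by $-1$ on $V_-$ or $\wh V_-$,
which centralizes the Levi subgroup. Call $w$ \emph{improper} in the remaining
case, where $V$ is even quadratic and $\varepsilon(w)=-1$. An improper $w$ lies
in $W_M$ exactly when $V_-\ne0$. Its representatives then involve elements
$c\in O(V_-)$ and $\hat c\in O(\wh V_-)$ of determinant $-1$. Every other $w$
lies in $W_M$, and has representatives centralizing $G_-$ and ${}^LG_-$.

A sign change replaces $\rho_i$ by $\widetilde\rho_i$, and it acts on
$GL_{m_i}(D)$ by $g\mapsto{}^t\bar g^{-1}$. The elements $g$ and ${}^t\bar g$
have the same reduced characteristic polynomial. If they are regular semisimple,
they are therefore conjugate over $\bar F$, and hence over $F$ by Hilbert's
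Theorem 90. Comparing characters, as in \cite{MS00}, shows that the sign change
replaces $\delta_i$ by $\widetilde\delta_i$. Thus $w$ fixes the tuple of classes
$(\delta_i)$ exactly when it fixes $(\rho_i)$. For $\phi$ elliptic,
$\sigma\in\Pi_\phi(M)$ and $w\in W_M$, we obtain
\begin{equation}\label{action}
\begin{aligned}
w\in W(\sigma)&\iff w\text{ fixes }(\rho_i),\text{ and }c\tau\simeq\tau
   \text{ if $w$ is improper};\\
w\in W_\phi&\iff w\text{ fixes }(\rho_i),\text{ and }\hat c\phi_-\sim\phi_-
   \text{ if $w$ is improper}.
\end{aligned}
\end{equation}
Here $\sim$ denotes conjugacy under $\wh G_-$.

For a reflection $s\in W_M$, let $L_s$ be the centralizer in $G$ of the
codimension one torus $(A_M^s)^\circ$. It is one of the Levi subgroups
$M_\alpha$, and $W_M^{L_s}=\{1,s\}$. Its dual group is the centralizer in $\wh G$
of $T_s=(T^s)^\circ$. We abbreviate $R_\sigma^{L_s}$ and $R_\phi^{L_s}$ to
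$R_\sigma^s$ and $R_\phi^s$.

\subsection{Main theorem}\label{mainsection}
Let $G$ be $SO_{2n+1}$, $Sp_{2n}$, $SO_{2n}$ or $SO_{2n}^*$, and let $G'$ be an
inner form of $G$. Let $M\subset G$ and $M'\subset G'$ be Levi subgroups that
correspond under the inner twist, so that ${}^LM={}^LM'$ and $W_M=W_{M'}$.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}, and let $\phi$ be an elliptic tempered parameter for
$M$. For all $\sigma\in\Pi_\phi(M)$ and $\sigma'\in\Pi_\phi(M')$ we have
$W(\sigma)=W_\phi=W(\sigma')$ and $W'_\sigma=W_\phi^\circ=W'_{\sigma'}$.
Consequently
\[
R_\sigma\simeq R_{\phi,\sigma}\simeq R_\phi\simeq R_{\phi,\sigma'}\simeq R_{\sigma'}.
\]
\end{thm}

With Theorem \ref{KS}(i), this gives the following.

\begin{cor}
The commuting algebras of $i_{G,M}(\sigma)$ and $i_{G',M'}(\sigma')$ both have
dimension $|R_\phi|$. In particular, each of these representations is irreducible
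exactly when $R_\phi=1$.
\end{cor}

We turn to the proof. In the next three statements $G$ is any group of
\S\ref{structure}, quasi-split or not, and $\phi$ is an elliptic tempered
parameter for a Levi subgroup $M$.

\begin{pro}\label{mean}
For every Levi subgroup $L\supset M$,
\[
\sum_{\sigma\in\Pi_\phi(M)}d_\sigma^2\,|R_\sigma^L|
=|R_\phi^L|\sum_{\sigma\in\Pi_\phi(M)}d_\sigma^2 .
\]
\end{pro}

\begin{proof}
By \eqref{norm} and Lemma \ref{order}, the right side is
$|R_\phi^L|\,|S_\phi^M|=|S_\phi^L|=\|\Theta_\phi^L\|^2$. By Hypothesis
\ref{hyp}(b),
\begin{equation}\label{induced}
\Theta_\phi^L=\sum_{\sigma\in\Pi_\phi(M)}d_\sigma\,[i_{L,M}(\sigma)].
\end{equation}
It remains to see that the classes $[i_{L,M}(\sigma)]$ are pairwise orthogonal,
of squared norm $|R_\sigma^L|$.

Suppose the classes induced from $\sigma_1,\sigma_2\in\Pi_\phi(M)$ share an
orbit. By Theorem \ref{KS}(ii), some $g\in L^+$ normalizes $M$ and carries
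$\sigma_1$ to $\sigma_2$. This $g$ preserves the fixed space $V_-$ of $A_M$, so
the $G_-$-components of $\sigma_1$ and $\sigma_2$ are conjugate under $G_-^+$.
Their other components are the same $\delta_i$. Hence $[\sigma_1]=[\sigma_2]$,
which proves orthogonality.

The representation $i_{L,M}(\sigma)$ is unitary, hence semisimple. By Theorem
\ref{KS}(i), the sum of the squares of its multiplicities is $|R_\sigma^L|$. This
sum is $\|[i_{L,M}(\sigma)]\|^2$, provided that no two inequivalent constituents
lie in one $L^+$-orbit. Two such constituents could exist only for $V$ even
quadratic. Their orbit would then have coefficient at least $2$ in
\eqref{induced}, contrary to \eqref{one}.
\end{proof}

\begin{lm}\label{reflections}
Let $\sigma\in\Pi_\phi(M)$.
\begin{enumerate}[\rm(i)]
\item $|R_\sigma^s|=|R_\phi^s|$ for every reflection $s\in W_M$.
\item $W'_\sigma$ is generated by the reflections $s\in W(\sigma)$ with
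$R_\sigma^s=1$.
\item $W_\phi^\circ$ is generated by the reflections $s\in W_\phi$ with
$R_\phi^s=1$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Both groups are subquotients of $\{1,s\}$. By Proposition \ref{mean} for
$L=L_s$, the number $|R_\phi^s|\in\{1,2\}$ is a mean, with positive weights, of
the numbers $|R_\sigma^s|\in\{1,2\}$. So it equals each of them.

(ii) If $s\in W(\sigma)$ and $L_s=M_\alpha$, then $R_\sigma^s=1$ means that
$\mu_\alpha(\sigma)=0$. So this is the definition of $W'_\sigma$.

(iii) The Weyl group $W_\phi^\circ$ of the connected reductive group
$C_\phi^\circ$ is generated by its reflections. Let $s\in W_\phi$ be a
reflection. Its representatives in $C_\phi$ centralize $T_s$, so they lie in
$C_\phi^{L_s}=Z_{C_\phi}(T_s)$. The centralizer of a torus in a connected group
is connected, so $C_\phi^{L_s}\cap C_\phi^\circ=(C_\phi^{L_s})^\circ$. Thus $s$
is represented in $C_\phi^\circ$ exactly when it is represented in
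$(C_\phi^{L_s})^\circ$. In other words, $s\in W_\phi^\circ$ exactly when
$R_\phi^s=1$.
\end{proof}

\begin{lm}\label{stabilizer}
For every $\sigma\in\Pi_\phi(M)$ we have $W(\sigma)=W_\phi$.
\end{lm}

\begin{proof}
By \eqref{action}, we may suppose that $V_-$ is non-zero and even quadratic, and
we must show that
\begin{equation}\label{outer}
c\tau\simeq\tau\iff\hat c\phi_-\sim\phi_-\qquad(\tau\in\Pi_{\phi_-}(G_-)).
\end{equation}
This concerns $G_-$ alone, so we may choose the ambient group. Take distinct odd
integers $n_1,n_2>\dim V_-$, and add $n_1+n_2$ hyperbolic planes to $V_-$, so
that $M=GL_{n_1}(F)\times GL_{n_2}(F)\times G_-$. Let $\rho_i$ be the irreducible
$n_i$-dimensional representation of $SL_2(\CC)$, with $W_F$ acting trivially, and
let $\phi=(\rho_1,\rho_2;\phi_-)$. Then $W_M=\{1,s_1,s_2,s_1s_2\}$, where the
sign changes $s_1$ and $s_2$ are improper. Each $\rho_i$ is orthogonal and does
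not occur in $\phi_-$. Hence $C_\phi^\circ=SO_2(\CC)\times SO_2(\CC)$ is a torus,
and $R_\phi=W_\phi$.

Suppose $\hat c\phi_-\sim\phi_-$. Then $|R_\phi|=4$ by \eqref{action}. Since
$|R_\sigma|\le|W_M|=4$, Proposition \ref{mean} gives $R_\sigma=W_M$ for all
$\sigma\in\Pi_\phi(M)$. So $s_1\in W(\sigma)$, and $c\tau\simeq\tau$ for all
$\tau$.

Suppose $\hat c\phi_-\not\sim\phi_-$. Then $W_\phi=\{1,s_1s_2\}$, so $|R_\phi|=2$
and $R_\phi^{s_1}=R_\phi^{s_2}=1$. If $c\tau\simeq\tau$, then $s_1$ and $s_2$ lie
in $W(\sigma)$. By Lemma \ref{reflections}(i) and (ii) they lie in $W'_\sigma$,
so $|R_\sigma|=1$. If $c\tau\not\simeq\tau$, then $|R_\sigma|\le|W(\sigma)|=2$.
By Proposition \ref{mean} the weighted mean of the $|R_\sigma|$ is $2$, so the
first alternative never occurs. This proves \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{stabilizer} gives $W(\sigma)=W_\phi$. By Lemma \ref{reflections},
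$W'_\sigma$ and $W_\phi^\circ$ are then generated by the same reflections. Hence
\[
R_\sigma\simeq W(\sigma)/W'_\sigma=W_\phi/W_\phi^\circ=R_\phi=R_{\phi,\sigma}.
\]
The same argument applies to $G'$, $M'$ and $\sigma'$. The groups $W_\phi$ and
$W_\phi^\circ$ depend only on $\phi$ and ${}^LM\subset{}^LG$, so they are the
same for $G'$ as for $G$.
\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[Art89]{Art89}
J.~Arthur, \emph{Unipotent automorphic representations: conjectures},
Ast\'erisque \textbf{171--172} (1989), 13--71.

\bibitem[Art93]{Art93}
\bysame, \emph{On elliptic tempered characters}, Acta Math. \textbf{171} (1993),
73--138.

\bibitem[Art13]{Art13}
\bysame, \emph{The endoscopic classification of representations: orthogonal and
symplectic groups}, Amer. Math. Soc. Colloq. Publ., vol.~61, 2013.

\bibitem[AGIKMS]{AGIKMS}
H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'{\i}nguez and S.~W. Shin,
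\emph{Local intertwining relations and co-tempered $A$-packets of classical
groups}, arXiv:2410.13504.

\bibitem[BG12]{BG12}
D.~Ban and D.~Goldberg, \emph{$R$-groups and parameters}, Pacific J. Math.
\textbf{255} (2012), 281--303.

\bibitem[BZ05]{BZ05}
D.~Ban and Y.~Zhang, \emph{Arthur $R$-groups, classical $R$-groups, and Aubert
involutions for $SO(2n+1)$}, Compos. Math. \textbf{141} (2005), 323--343.

\bibitem[CL14]{CL14}
K.~F. Chao and W.-W. Li, \emph{Dual $R$-groups of the inner forms of $SL(N)$},
Pacific J. Math. \textbf{267} (2014), 35--90.

\bibitem[CG13]{CG13}
K.~Choiy and D.~Goldberg, \emph{Invariance of $R$-groups between $p$-adic inner
forms of quasi-split classical groups}, arXiv:1310.2625; Trans. Amer. Math. Soc.
\textbf{368} (2016), 1387--1410. Our references are to the version of October
2013.

\bibitem[DKV84]{DKV84}
P.~Deligne, D.~Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des
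alg\`ebres centrales simples $p$-adiques}, Travaux en Cours, Hermann, Paris,
1984, pp.~33--117.

\bibitem[HD26]{HD26}
C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups},
arXiv:2611.26750.

\bibitem[HT01]{HT01}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura
varieties}, Ann. of Math. Stud., vol.~151, Princeton Univ. Press, 2001.

\bibitem[Hen00]{Hen00}
G.~Henniart, \emph{Une preuve simple des conjectures de Langlands pour $GL(n)$
sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem[HII08]{HII08}
K.~Hiraga, A.~Ichino and T.~Ikeda, \emph{Formal degrees and adjoint
$\gamma$-factors}, J. Amer. Math. Soc. \textbf{21} (2008), 283--304.

\bibitem[Key87]{Key87}
C.~D. Keys, \emph{$L$-indistinguishability and $R$-groups for quasisplit groups:
unitary groups in even dimension}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20}
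(1987), 31--64.

\bibitem[Kne69]{Kne69}
M.~Kneser, \emph{Lectures on Galois cohomology of classical groups}, Tata
Institute of Fundamental Research, Bombay, 1969.

\bibitem[MR18]{MR18}
C.~M{\oe}glin and D.~Renard, \emph{Sur les paquets d'Arthur des groupes
classiques et unitaires non quasi-d\'eploy\'es}, arXiv:1803.07662.

\bibitem[MW16]{MW16}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces
tordue}, Progr. Math., vols.~316--317, Birkh\"auser, 2016.

\bibitem[MS00]{MS00}
G.~Mui\'c and G.~Savin, \emph{Complementary series for Hermitian quaternionic
groups}, Canad. Math. Bull. \textbf{43} (2000), 90--99.

\bibitem[PR94]{PR94}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic
Press, 1994.

\bibitem[She82]{She82}
D.~Shelstad, \emph{$L$-indistinguishability for real groups}, Math. Ann.
\textbf{259} (1982), 385--430.

\bibitem[Sil78]{Sil78}
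A.~J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups},
Proc. Amer. Math. Soc. \textbf{68} (1978), 243--246; correction, \textbf{76}
(1979), 169--170.

\bibitem[Wal03]{Wal03}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}
\end{document}
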